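\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Universality of the Dirichlet to Neumann map]{NLS on the Half-Line with $t$-Periodic Boundary Conditions: Universality of the Dirichlet to Neumann Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenells and Fokas asked whether $t$-periodic Dirichlet data for the NLS equation on the half-line give rise to asymptotically periodic Neumann values. We consider the defocusing equation with zero initial data and show that the large $t$ behavior of the Neumann value is universal. For every bounded smooth map $F$ there is an open set of smooth periodic data for which the normalized Neumann values at multiples of the period satisfy $z_n=F(z_{n-1},\dots,z_{n-d})$, for all $n$, up to an arbitrarily small error. The approximation extends to derivatives with respect to a parameter. We deduce that asymptotic periodicity is not even generic: in a certain open set of periodic data, those with an asymptotically periodic or almost periodic Neumann value form a meagre set. The proof rests on an estimate for the global relation which is uniform in time, and on showing that rapidly oscillating Dirichlet data can imitate a moving boundary with feedback.
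\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider the defocusing nonlinear Schr\"odinger (NLS) equation on the half-line,
\begin{equation}\label{nls}
iq_t+q_{xx}-2|q|^2q=0,\quad x>0,\ t>0;\qquad q(x,0)=0,\quad q(0,t)=g_0(t).
\end{equation}
The unified method \cite{F,FIS} represents $q$ through a Riemann-Hilbert problem which involves both the given function $g_0$ and the unknown Neumann value $g_1(t)=q_x(0,t)$. An asymptotic analysis of this problem therefore has to begin with the large $t$ behavior of the Dirichlet to Neumann map $g_0\mapsto g_1$.

For sufficiently decaying data this behavior is understood \cite{AK,ACK}. For periodic data, the first results concerned a single exponential in the focusing case, see \cite{BKSZ} and the references there. Lenells and Fokas \cite{LF} asked whether the periodicity of $g_0$ forces $g_1$ to be asymptotically periodic. They gave a heuristic argument in favor of this, and verified it through third order in the amplitude for a sine-wave. Later work has mostly taken asymptotic periodicity as a hypothesis. Under this hypothesis one knows necessary conditions on the limit \cite{LF1,L} and its perturbative expansion to all orders \cite{LF2}. Solutions with some of the possible limits are constructed in \cite{FLQ}. A recent account of the subject is \cite{AK2}.

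\subsection{Universality and generic behavior}
We show that, for data of unrestricted size, periodicity of $g_0$ allows every kind of finite-dimensional dynamics. More precisely:

(a) Any bounded smooth difference equation is solved by the Neumann value, for all time and with any prescribed accuracy, for an open set of periodic data (theorem \ref{th1}).

(b) There is an open set of periodic data in which exponential sensitivity holds everywhere, and asymptotic periodicity, with any period, is exceptional (theorem \ref{th2}).

By (b), the question of \cite{LF} has a negative answer even if one discards a meagre set of data, or allows almost periodic limits. The data that we construct are large relative to their period, highly oscillatory and not explicit. Our results say nothing about the perturbative regime of \cite{LF}, or about the focusing equation.

\subsection{Sources of the method}
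We work with the Weyl function, whose evolution by M\"obius transformations is known \cite{S}. The idea of eliminating $g_1$ by means of an integral of spectral data goes back to \cite{DMS}. Lemma \ref{ensemble} adapts the Lie bracket argument of ensemble control \cite{KL,BCR}. The iteration in section \ref{feedbacksec} is reminiscent of the corrugations of Nash \cite{N}. Arbitrary dynamics has been realized in other PDEs, for example in \cite{P,T}, by choosing the coefficients or the nonlinearity. Here the equation is fixed and integrable, and only the boundary datum is chosen.

\subsection{Organization of the paper}
The theorems are stated in section \ref{mainsec}. Section \ref{grsec} introduces a class of auxiliary boundary value problems and a limiting procedure within this class. Section \ref{topsec} proves universality for a boundary with feedback. Sections \ref{feedbacksec} and \ref{lastsec} return from there to \eqref{nls}. The appendices contain the basic estimates and two approximation lemmas.

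\section{Time-periodic boundary conditions}\label{mainsec}
Fix $t_p>0$, and let $\mathcal X$ be the Fr\'echet space of smooth $t_p$-periodic complex functions which vanish at $t=0$. For $g_0\in\mathcal X$, problem \eqref{nls} has a unique global solution $q\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ \cite{CB}, and this solution depends continuously on $g_0$ \cite[Theorem 1.4]{BSZ}.

\begin{theorem}\label{th1}
Let $F:\C^{1+d}\to\C$ be bounded and smooth as a function of real variables, and let $\delta>0$. There exist $\epsilon,\rho>0$ and a smooth curve $g_0^s\in\mathcal X$, $s\in\R/2\pi\Z$, with the following property. Let $\phi\in\mathcal X$, $\|\phi\|_{C^1}<\rho$, and let $g_1^s$ be the Neumann value corresponding to the datum $g_0^s+\phi$. Put
$$z_n(s)=g_1^s(nt_p)/\epsilon\quad(n\ge1),\qquad z_n(s)=0\quad(n\le0).$$
Then $z_n$ is differentiable in $s$, and for all $s$ and all $n\ge1$,
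\begin{align}
\bigl|z_n-F(e^{is},z_{n-1},\dots,z_{n-d})\bigr|&<\delta,\label{c0}\\
\bigl|\partial_s\bigl(z_n-F(e^{is},z_{n-1},\dots,z_{n-d})\bigr)\bigr|&<\delta N_{n-1},\label{c1}
\end{align}
where $N_0=1$ and $N_n=\max\{2N_{n-1},|\partial_sz_n|\}$.
\end{theorem}

\begin{theorem}\label{th2}
There exist $\epsilon,\rho>0$ and a smooth curve $g_0^s\in\mathcal X$ such that, whenever $\phi\in\mathcal X$ and $\|\phi\|_{C^1}<\rho$, the Neumann values corresponding to $g_0^s+\phi$ satisfy:

{\rm(a)} $|\partial_sg_1^s(nt_p)|\ge 2^{n-3}\epsilon$ for all $s$ and all $n\ge1$.

{\rm(b)} For all but countably many $s$,
\begin{equation}\label{nonap}
\limsup_{n\to\infty}\bigl|g^s_1((n+N)t_p)-g^s_1(nt_p)\bigr|\ge\frac{\epsilon}{20}\qquad\text{for every }N\ge1.
\end{equation}
The data satisfying \eqref{nonap} form a residual subset of the open set $\mathcal U\subset\mathcal X$ of all the functions $g_0^s+\phi$.
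\end{theorem}

\begin{remark}
1. If \eqref{nonap} holds, then $g_1$ is not the sum of an almost periodic function and a function tending to zero.

2. Take $F$ with an attracting cycle whose basin contains $0$. Then \eqref{c0} gives an open set of data, containing trigonometric polynomials, for \emph{all} of which $g_1(t+t_p)-g_1(t)\not\to0$.

3. Any bounded smooth map of $\R^m$ is covered by theorem \ref{th1}. One takes $d=2m$, lets $\im z_n$ count modulo $m$, and lets $\re z_n$ list the coordinates of the successive iterates.

4. The scaling $q\mapsto\mu q(\mu x,\mu^2t)$ shows that it suffices to prove the theorems for one period. It also allows us to take $\epsilon=1$ at the cost of changing $t_p$.
\end{remark}

\subsection{Heuristic argument}
This subsection is not used in the proofs. A fast wave emitted from the boundary passes through the slow part of the solution, displacing it and rotating its phase. Because of the displacement, the slow part behaves as if the boundary were moving. If this moving boundary vibrates, it converts the slow field into an outgoing wave whose amplitude is proportional to the Neumann value. That wave can interfere with a second emitted wave, and so change the rate at which the phase rotates. Thus prescribed data can imitate a boundary which measures the Neumann value and rotates the solution accordingly. The gain of this feedback is small, but each further vibration, on a finer scale, multiplies it by a fixed factor. With a large gain, the tails of earlier pulses serve as a memory on which any computation can be carried out.

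\section{The global relation revisited}\label{grsec}
We write $f^*(k)=\overline{f(\bar k)}$, and a dot denotes $\partial_t$. We consider linear systems and their Riccati equations for $m=\psi_1/\psi_2$,
\begin{equation}\label{ric}
\dot\psi=\begin{pmatrix}-iA&B\\B^*&iA\end{pmatrix}\psi,\qquad \dot m=B-2iAm-B^*m^2,\qquad A^*=A.
\end{equation}
The form $J(\psi)=|\psi_2|^2-|\psi_1|^2$ is conserved for real $k$. In general,
\begin{equation}\label{diss}
\frac{d}{dt}J(\psi)\ge\mathcal D|\psi|^2,\qquad \mathcal D(t,k)=-2\im A(t,k)-|B(t,k)-B(t,\bar k)|.
\end{equation}
In particular, the disk $|m|\le1$ is invariant wherever $\mathcal D\ge0$.

The $t$-part of the Lax pair of \eqref{nls} at $x=0$ is \eqref{ric} with
\begin{equation}\label{nlsAB}
A=2k^2+|g_0|^2,\qquad B=2kg_0+ig_1.
\end{equation}
We use the global relation in the following form.

\begin{lemma}\label{gr}
The solution of \eqref{ric}, \eqref{nlsAB} with $m(0,k)=0$ is analytic and satisfies $|m|\le1$ in $\C^+=\{\im k>0\}$.
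\end{lemma}
\begin{proof}
For each $x$, solve the $t$-part with $\psi(x,0)=(0,e^{ikx})^T$. By compatibility, $\psi_x=\bigl(\begin{smallmatrix}-ik&q\\ \bar q&ik\end{smallmatrix}\bigr)\psi$, so $\partial_xJ(\psi)=-2\im k\,|\psi|^2$. Since $q$ and $q_x$ are bounded on finite time intervals, $\psi=O(e^{-x\im k})$. Hence $J(\psi(0,t))>0$.
\end{proof}

Let $k_r=re^{-i\pi/4}$, $f_\pm=f(\pm k_r)$ and $[f]=f_+-f_-$. Let
$$\Pi_R=\{|k|\ge R,\ -\tfrac\pi4\le\arg k\le\tfrac{3\pi}4\},\qquad \Delta_\kappa=\{\kappa+re^{-i\vartheta}:r\ge0,\ 0\le\vartheta\le\tfrac\pi3\}.$$
The boundary of $\Pi_R$ consists of two rays and a semicircle $C_R$, which we orient counterclockwise. Let $\mathcal S_\kappa$ be the set of functions which are analytic and bounded by $1$ in the interior of $\C^+\cup\Delta_\kappa$. This interior contains $\Pi_R$ if $R\ge4\kappa$. The number $\kappa\in(0,1/16]$ will be fixed in section \ref{topsec}, and we put $\Pi=\Pi_{1/4}$.

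\subsection{Protocols and their histories}
A \emph{protocol} consists of smooth $T$-periodic functions $v,a$ (real) and $\varphi,h$ (complex), with $h(0)=0$. It defines equation \eqref{ric} with
\begin{equation}\label{prot}
2A=4k^2+2vk+a+\re(\bar\varphi g),\qquad B=2kh+ig,
\end{equation}
where $g(t)$ is unknown. One should think of $h$ as the Dirichlet datum, $v$ as the velocity of the boundary, and $\varphi$ as the gain of a feedback. We allow $a$ and $h$ to depend smoothly on $s\in\R/2\pi\Z$.

Changes of variables will lead to more general equations. Let $\Omega=\{\zeta:|\zeta+1|>1/2\}$, and let $\delta_0$ be the absolute constant of lemma \ref{apriori} below. A \emph{system of class $(L,K)$}, $L,K\ge1$, is equation \eqref{ric} with
\begin{equation}\label{sys}
\begin{aligned}
2A&=(4+\omega)k^2+2vk+a+\re(\bar\varphi g)+fg+f^*\bar g,\\
B&=2kh+ig+b_1g+b_2\bar g+b_0,
\end{aligned}
\end{equation}
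whose coefficients are continuous and $T$-periodic in $t$ and satisfy the following conditions:
\begin{enumerate}
\item[(S1)] $\varphi$ and $h$ are independent of $k$. The other coefficients are analytic functions of $\zeta=k/K\in\Omega$, and $\omega,v,a$ are real for real $\zeta$.
\item[(S2)] $|\omega|,|f|,|b_1|,|b_2|\le\delta_0$ and $|v|,|a|,|b_0|,|\varphi|,|h|,|\dot h|\le L$. Moreover, $h\omega=0$ and $h(0)=0$.
\item[(S3)] Within distance $1/L$ of $T\Z$, we have $\omega=f=b_0=b_1=b_2=0$, and $v,a$ are independent of $\zeta$.
\item[(S4)] Only $v,a,b_0,h$ depend on $s$, and their $s$-derivatives obey the same conditions.
\end{enumerate}
A protocol is such a system for some $L$ and every $K$. The coefficients are analytic at $\zeta=\infty$, and we indicate their values there by a subscript $\infty$.

Let $n_0\in\{0,-1,\dots\}\cup\{-\infty\}$. A \emph{history} consists of a bounded function $g$ and a solution $m$ of \eqref{ric}, both defined for $n_0T\le t\le T$, such that:
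\begin{itemize}
\item $m$ is analytic and $|m|\le2$ for $k\in\C^+\cap K\Omega$ (for a protocol we require $|m|\le1$ in all of $\C^+$);
\item $m(nT,\cdot)\in\mathcal S_\kappa$ for $n_0\le n\le0$, and $m(n_0T,\cdot)=0$ if $n_0$ is finite.
\end{itemize}
We put
$$u=m-\frac{h}{2ik},\qquad S=ig+b_1g+b_2\bar g+b_0-vh,\qquad \varsigma=\min\Bigl\{\frac rK,\frac Kr\Bigr\}.$$

\begin{lemma}\label{apriori}
There is an absolute constant $\delta_0>0$, and there are constants $R,C_L$ depending only on $L$, such that every history of a system of class $(L,K)$ has the following properties.

{\rm(i)} $\mathcal D\ge4|\im k|\re k$ for $k\in\Delta_\kappa$ with $\re k\ge R/2$.

{\rm(ii)} $m$ is analytic in $\Pi_R$, and
$$|g|\le C_L,\qquad |k^2u|\le C_L\ \text{ in }\Pi_R,\qquad r^2|[u]|\le C_L(\varsigma+1/r)\ \text{ for }r\ge R.$$
At $t\in T\Z$ we have $r^3|[u]|\le C_L$.

{\rm(iii)} $g$ is continuous, after modification on a null set, and
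\begin{equation}\label{formula}
\frac{4S_\infty}{i(4+\omega_\infty)}=\frac4\pi\int_R^\infty r[u]\,dr+\frac4{\pi i}\int_{C_R}ku\,dk.
\end{equation}
\end{lemma}

The proof is given in appendix \ref{appA}. At $t\in T\Z$, the left-hand side of \eqref{formula} equals $g$.

\begin{remark}
The Neumann value is bounded for every $g_0\in\mathcal X$. Indeed, after scaling we have $|g_0|\le\kappa$. Then $\mathcal D\ge0$ in $\Delta_\kappa$ for \eqref{nlsAB}, so lemmas \ref{gr} and \ref{apriori} apply.
\end{remark}

A prime will denote a variation. Let $A',B'$ be the derivatives of $A,B$ with respect to $(s,g)$ in the direction $(\sigma,g')$, where $\sigma\in\R$. A \emph{tangent history} along a history is a solution of
\begin{equation}\label{tan}
\dot m'+2(iA+B^*m)m'=B'-2iA'm-B'^*m^2
\end{equation}
such that, on each period, $g'$ is bounded and $m'$ is bounded and analytic in some $\Pi_{R'}$. We require that $m'(n_0T)=0$ if $n_0$ is finite, and that $m'(nT)$ is analytic in $\Pi$ for $n\le0$. We use the norm
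$$\|m'\|=\sup_{\Pi}|k|^{7/4}|m'|+\sup_{r\ge1/4}r^{5/2}|[m']|.$$

\begin{lemma}\label{tanlemma}
Let $\|m'(0)\|+|\sigma|\le1$. Then $|g'|\le C$ on $[0,T]$, where $C$ depends only on $L$ and $T$. For $1/L\le t\le T$, the bounds of lemma \ref{apriori}{\rm(ii)} hold for $u'=m'-\sigma\partial_sh/(2ik)$, with constants depending only on $L$ and $T$. The linearization of \eqref{formula} also holds.
\end{lemma}

This lemma is also proved in appendix \ref{appA}.

\subsection{Good protocols}
Fix $F$ and $\delta$ as in theorem \ref{th1}. The constants $\epsilon$ and $C_1$ below will be fixed together with $\kappa$. For a history, let $z_n=g(nT)/\epsilon$, with $z_n=0$ for $n\le n_0$. Let $\Phi(k)$ be the transfer matrix of \eqref{ric} over $[0,T]$. Define the Hermitian form $Q(k)$ and the multiplier $\Lambda(k)$ by
$$Q(k)\psi=\frac{J(\Phi\psi)-J(\psi)}{-\im k},\qquad \Lambda=(\Phi_{21}m(0)+\Phi_{22})^{-2}.$$
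Since $\Phi$ is analytic and preserves $J$ for real $k$, the form $Q$ extends continuously to real $k$. It depends continuously on $\Phi$ in the topology of locally uniform convergence.

\begin{definition}
A protocol is \emph{good} if, for every $s$, every history satisfies:
\begin{enumerate}
\item[(G1)] $Q$ is positive definite on $\Delta_\kappa$, and $|\Lambda|<3/2$ on $\partial\Pi$.
\item[(G2)] $|z_1-F(e^{is},z_0,\dots,z_{1-d})|<\delta$.
\item[(G3)] Every tangent history with
\begin{equation}\label{hyp}
|\sigma|\le2^{n_0},\qquad |z_n'|\le2^n,\qquad\|m'(nT)\|\le2^nC_1\qquad(n\le0)
\end{equation}
satisfies $\|m'(T)\|<2C_1$ and $|z_1'-F'|<\delta$. Here $F'$ is the derivative of $F(e^{is},z_0,\dots,z_{1-d})$ in the direction $(\sigma,z_0',\dots,z'_{1-d})$.
\end{enumerate}
\end{definition}

Condition (G1) implies that $m(T)\in\mathcal S_\kappa$, so these properties can be iterated. In (G3), $m'(T)$ is continued to $\Pi$ by varying the relation $m(T)=\Phi\cdot m(0)$. This gives
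\begin{equation}\label{step}
m'(T)=\Lambda m'(0)+\mathcal F,
\end{equation}
where $\mathcal F$ is determined by $\Phi$, $\Phi'$ and $m(0)$.

We write $\wto$ for weak-$*$ convergence in $L^\infty$ on bounded time intervals.

\begin{definition}
The protocols $\mathcal P_j$ \emph{emulate} the protocol $\mathcal P=(v,a,\varphi,h)$ of period $T$ if the following two conditions hold.

First, a change of time, a M\"obius change of $m$ and an affine change of $g$ turn the histories of $\mathcal P_j$ into histories of a system of class $(L,K_j)$ and period $T$. Here $L$ is fixed and $K_j\to\infty$. The changes are independent of $s$, and near multiples of the period they leave $m$ and $g$ unchanged.

Second, for all $s_j\to s$ and all sequences of such histories, with $\hat g_j=-iB_j|_{k=0}$,
\begin{equation}\label{emul}
h_j\wto h,\quad \omega_j|_{k=0}\wto0,\quad v_j|_{k=0}\wto v,\quad 2A_j|_{k=0}-a-\re(\bar\varphi\hat g_j)\wto0.
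\end{equation}
The linearizations of these relations hold for tangent histories satisfying \eqref{hyp}.
\end{definition}

\begin{proposition}\label{open}
If the $\mathcal P_j$ emulate a good protocol $\mathcal P$, then $\mathcal P_j$ is good for all large $j$.
\end{proposition}
\begin{proof}
Take $s_j\to s$ and any sequence of histories. We may assume that $n_0$ is constant or tends to $-\infty$. The changes of variables do not affect the quantities in (G1)--(G3), so we work with the transformed systems.

By lemma \ref{apriori} and Montel's theorem, along a subsequence $\hat g_j\wto g$, and $m_j(nT)$ converges in $\mathcal S_\kappa$ for each $n\le0$. For bounded $k$,
\begin{align*}
2A_j&=(4+\omega_j|_{k=0})k^2+2v_j|_{k=0}\,k+2A_j|_{k=0}+O(1/K_j),\\
B_j&=2kh_j+i\hat g_j+O(1/K_j).
\end{align*}
By \eqref{emul}, these converge weakly to \eqref{prot}. Hence the transfer matrices converge locally uniformly in $(t,k)$, and $m_j$ converges to a solution $m$ for $\mathcal P$ with $|m|\le2$ in $\C^+$. The boundary values of $m$ on $\R$ are bounded by $1$, since $J$ is conserved there. Thus $m$ is a history of $\mathcal P$.

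By \eqref{formula} and the bound $r^3|[u]|\le C_L$, we have $g_j(nT)\to g(nT)$ for $n\le1$. So (G2) holds for large $j$. Condition (G1) holds for large $|k|$, uniformly in $j$, by lemma \ref{apriori}: on the rays, $\dot\psi_2=(iA+B^*m)\psi_2$ and $\re(iA+B^*m)>0$. For bounded $k$ it holds for large $j$ by convergence. Since the histories were arbitrary, $\mathcal P_j$ satisfies (G1) and (G2) for all large $j$.

Now take tangent histories satisfying \eqref{hyp}. By lemma \ref{tanlemma}, along a subsequence $\sigma_j$ converges and $\hat g_j'$ converges weakly. As before, the variations of the transfer matrices converge, and hence so do $\Lambda$ and $\mathcal F$ for each period. Iterate \eqref{step} backwards in time. Since $|\Lambda|<3/2$ and $\|m_j'(nT)\|\le2^nC_1$, the remainder after $N$ steps is $O((3/4)^N)$. Thus $m_j'(nT)$ converges locally uniformly on $\partial\Pi$ for every $n\le1$. By the bounds of lemma \ref{tanlemma} and the Phragm\'en-Lindel\"of principle, it converges in norm, and then the $z_n'$ converge by \eqref{formula}. The limit is a tangent history of $\mathcal P$ satisfying \eqref{hyp}. The strict inequalities in (G3) therefore hold for large $j$.
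\end{proof}

\section{A boundary with feedback}\label{topsec}
Fix disjoint closed intervals in $(0,1)$, lying in the order $I_0,I_1,J_1,I_2,J_2,I_3$. Let $\varphi_1$ be a smooth real function, supported in the interior of $J_1\cup J_2$ and equal to $1$ on a subinterval of each $J_i$. Given smooth \emph{pulses} $P_i$ supported in $I_i$, consider the protocol of period $1$ defined on $[0,1]$ by
\begin{equation}\label{top}
v=a=0,\qquad\varphi=\varphi_1/\epsilon,\qquad h=\epsilon(e^{is}P_0+P_1+P_2+P_3),
\end{equation}
and let $\kappa=\sup|h|$.

\begin{proposition}\label{topprop}
The pulses and the constants $\epsilon,C_1$ can be chosen so that the protocol \eqref{top} is good.
\end{proposition}

\subsection{The linear limit}
Let $\dot\theta=\re(\bar\varphi g)$ and $\theta(0)=0$. The functions $(\tilde m,\tilde g,\tilde h)=e^{i\theta}(m,g,h)$ satisfy \eqref{ric} with $A=2k^2$ and $B=2k\tilde h+i\tilde g$. Note that $\theta$ is constant during each pulse. We extend $\tilde h$ by zero to $t<n_0$, and define the linear Dirichlet to Neumann map by
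$$\mathcal L\tilde h(t)=-\frac{e^{-i\pi/4}}{\sqrt\pi}\int_{-\infty}^t\frac{\partial_\tau\tilde h(\tau)}{\sqrt{t-\tau}}\,d\tau.$$
For a tangent history satisfying \eqref{hyp}, lemma \ref{tanlemma} gives $g'=O(2^t)$. So we can put $\theta'=\int_{n_0}^t\re(\bar\varphi g')$, which determines the variations of $\tilde m,\tilde g,\tilde h$. Let $\Xi<\infty$ be the supremum of $2^{-t}(|\sigma|+|\theta'(t)|)$ over all times $t\ge n_0$ which belong to a translate of some $I_i$.

\begin{lemma}\label{linear}
For fixed pulses and small $\epsilon$, condition {\rm(G1)} holds, and
$$|\tilde g-\mathcal L\tilde h|\le C\epsilon^{3/2},\qquad|\tilde g'-\mathcal L\tilde h'|\le C\epsilon^3\,2^t\,\Xi,\qquad\|m'(1)\|\le C_\epsilon\Xi.$$
The constant $C$ is independent of $\epsilon$, and no constant depends on $C_1$.
\end{lemma}
\begin{proof}
We have $\mathcal D\ge4|\im k|\re k$ in $\Delta_\kappa$. Hence $Q>0$ there, and $m(t)\in\mathcal S_\kappa$ for all $t$. We now drop the tildes and let $G=\sup|g|$. For $r\ge4\kappa$ we have $\mathcal D\ge2r^2$ on both rays, and $|m_\pm|\le(2\kappa r+G)/r^2$.

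Let $y_0$ be the bounded solution of $\dot y_0+4r^2y_0=4k_rh$ which vanishes before $n_0$. Then $|y_0|\le\kappa/r$, and a Gaussian integral gives
$$\mathcal Lh=\frac4\pi\int_0^\infty r\Bigl(y_0-\frac h{ik_r}\Bigr)dr=O(\epsilon).$$
We apply the estimate \eqref{weyl} of appendix \ref{appA} twice. For $y=[m]$ the right-hand side is $e=4k_r(h-\bar hm_+m_-)$. For $y=[m]-y_0$ it is $e=-4k_r\bar hm_+m_--(B_+^*m_++B_-^*m_-)y_0$. Together these give
$$r|[m]-y_0|\le C\kappa\min\{1,(\kappa r+G)^2r^{-4}\}.$$
By Cauchy's theorem, \eqref{formula} holds with $R=4\kappa$. We obtain $|g-\mathcal Lh|\le C\kappa(\kappa+\sqrt G)$. Hence $G=O(\epsilon)$, and the first estimate follows.

It follows that $k^2u=O(\epsilon)$ on $\partial\Pi_{4\kappa}$: for $r\le1$ by the bound on $m_\pm$, and for $r\ge1$ by \eqref{ueq}. By the Phragm\'en-Lindel\"of principle, $|m|\le C\epsilon/|k|$ in $\Pi$. Thus $B^*m=O(\epsilon^2)$ there, and $|\Lambda|\le e^{1/4+C\epsilon^2}<3/2$ on $\partial\Pi$.

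On $\partial\Pi$, equation \eqref{tan} reads
$$\dot m'+4ik^2m'=2kh'+ig'+\mathcal R,\qquad|\mathcal R|\le C\epsilon^2\bigl(|m'|+(|h'|+|g'|)/|k|\bigr).$$
Let $\|\cdot\|_w$ be the supremum over $t$ with weight $2^{-t}$. Since $\re(4ik^2)\ge-1/4>-\log2$ and $\|m'\|_w<\infty$, we may use Duhamel's formula from $n_0$. It gives $\|m'\|_w\le C(\epsilon\Xi+\|g'\|_w)/|k|$.

Insert Duhamel's formula into the linearization of \eqref{formula}, with $R=1/4$. The term $ig'$ contributes nothing: it is even in $k$, and $\int_{C_R}ke^{-4ik^2\tau}dk=0$. The term $2kh'$ contributes $\mathcal Lh'$, as one sees by deforming $C_R$ to its diameter. Thus $\|g'-\mathcal Lh'\|_w\le C\epsilon^2(\epsilon\Xi+\|g'\|_w)$, which gives the second estimate and $\|g'\|_w\le C\epsilon\Xi$. Duhamel's formula now gives $u'=O(\Xi|k|^{-2})$ and $[u']=O(\Xi r^{-3})$ at $t=1$. Undoing the rotation, we find the third estimate.
\end{proof}

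\subsection{Proof of proposition \ref{topprop}}
To the right of $I_i$, the pulse $P_i$ produces the linear response
\begin{equation}\label{E}
E_i(t)=\frac{e^{-i\pi/4}}{2\sqrt\pi}\int\frac{P_i(\tau)}{(t-\tau)^{3/2}}\,d\tau.
\end{equation}
Let $w_{l,i}$ be the value of $e^{i\theta}$ on $I_i-l$, multiplied by $e^{is}$ if $i=0$. If $-l<n_0$, we put $w_{l,i}=0$. Thus $w_{0,0}=e^{is}$ and $w_{0,1}=1$. By lemma \ref{linear}, for $t\in J_1\cup J_2\cup\{1\}$,
\begin{equation}\label{memory}
\tilde g(t)/\epsilon=\sum w_{l,i}E_i(t+l)+O(\epsilon^{1/2}),
\end{equation}
where the sum runs over all earlier pulses. By lemma \ref{runge}, the functions $E_i$ can be prescribed almost at will. We first describe the ideal choice.

\emph{The output.} Let $(\mu_0,\dots,\mu_3)=\mu(0,1,i,-1-i)$, and require that $E_i(1)=\mu_i$ and $E_i(n)=0$ for integers $n\ge2$. If $y_1,y_2$ are the values of $\theta$ after $J_1$ and $J_2$, then ideally
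$$z_1=Z(y_1,y_2):=\mu(e^{-iy_2}-1)+i\mu(e^{i(y_1-y_2)}-1).$$
The map $Z$ is a local diffeomorphism at $0$. Fix $\mu$ so large that $Z$ has a smooth inverse on a disk containing the closure of the range of $F$. In the same way, the earlier outputs are ideally
$$z_{1-l}=Z_l(w):=\bar w_{l,3}\sum_{i=1}^3\mu_iw_{l,i},\qquad1\le l\le d.$$
Here $w$ is the list consisting of $w_{0,0}$ and the $w_{l,i}$ with $1\le l\le d$, $1\le i\le3$. It lies in the closed unit polydisk $X$ of $\C^{3d+1}$.

\emph{The feedback.} Define smooth real functions on $X$ by
$$(Y_1,Y_2)=Z^{-1}\bigl(F(w_{0,0},Z_1(w),\dots,Z_d(w))\bigr).$$
Let $\delta_1>0$. Lemma \ref{ensemble} provides continuous functions $c_0,c_{l,i}$, supported where $\varphi_1=1$, with the following property. The equation
\begin{equation}\label{ideal}
\dot y=\re\Bigl(e^{-iy}\bigl(c_0(t)+\sum c_{l,i}(t)w_{l,i}\bigr)\Bigr),
\end{equation}
with the sum taken over the list $w$, rotates $e^{iy}$ through the angle $Y_1(w)$ during $J_1$, and through $Y_2(w)-Y_1(w)$ during $J_2$, up to errors smaller than $\delta_1$ in $C^1$. For $t\in J_1\cup J_2$, we require that $E_1(t)=c_0(t)$, that $E_i(t+l)=c_{l,i}(t)$ for the members of the list, and that all the other terms in \eqref{memory} vanish.

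\emph{The errors.} These requirements are met by continuous functions $E_i$ of compact support. Use lemma \ref{runge} to approximate them in the norm $\sup t^{5/4}|E|$, and then take $\epsilon$ small. Since $\sum l^{-5/4}<\infty$, formula \eqref{memory} and its variation then agree with their ideal forms up to errors $\delta_2$ and $\delta_2\Xi$, with $\delta_2$ as small as we wish. Recall that $\dot\theta=\varphi_1\re(e^{-i\theta}\tilde g/\epsilon)$. We choose $\delta_2$ after the functions $c_0,c_{l,i}$, and apply Gronwall's inequality to compare with \eqref{ideal} and its linearization. We find
\begin{gather*}
e^{iy_j}=e^{iY_j(w)}+O(\delta_1),\qquad y_j'=DY_j(w)w'+O(\delta_1\Xi),\\
z_1=Z(y_1,y_2)+O(\delta_1),\qquad z_{1-l}=Z_l(w)+O(\delta_1).
\end{gather*}
The variations of the last two relations hold with errors $O(\delta_1\Xi)$. Here $y_j'$ and $w'$ are measured relative to $\theta'(0)$, so that $w'=O(\Xi)$, and the implied constants depend only on $F$ and $d$. By the chain rule,
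$$z_1=F(e^{is},z_0,\dots,z_{1-d})+O(\delta_1),\qquad z_1'=F'+O(\delta_1\Xi).$$

It remains to bound $\Xi$. The functions $Y_j$ depend on $w$ only through $w_{0,0}$ and the $Z_l$. Hence \eqref{hyp} gives $y_j'=O(1+\delta_1\Xi)$. The same bound holds in each earlier period $[n,n+1]$, with an extra factor $2^n$. Summing these increments of $\theta'$, we obtain $\Xi=O(1+\delta_1\Xi)$. Thus $\Xi=O(1)$ for small $\delta_1$. This proves (G2) and the second inequality of (G3) if $\delta_1$ is small enough. The first inequality of (G3) follows from lemma \ref{linear} by taking $C_1$ large. \qed

\section{Elimination of the feedback}\label{feedbacksec}
From now on $\epsilon$, $\kappa$ and $C_1$ are fixed.

\subsection{Subtraction of a plane wave}
\begin{lemma}\label{plane}
Let $\lambda,c,\beta,\Theta$ be real functions of $t$, and let $\alpha$ be a complex one. Suppose that $m$ solves \eqref{ric} with
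\begin{equation}\label{planeAB}
2A=4\lambda(k-c)(k-\beta)-\dot\Theta,\qquad B=2\lambda(k-c)\alpha e^{i\Theta}+B_1.
\end{equation}
Put
$$W=\sqrt{(k-\beta)^2-|\alpha|^2}\sim k,\qquad p=\frac{-i\alpha e^{i\Theta}}{k-\beta+W},\qquad p_1=\dot p-i\dot\Theta p.$$
Then $(m-p)/(1-p^*m)$ solves \eqref{ric} with
\begin{equation}\label{conj}
\begin{aligned}
2A&=4\lambda(k-c)W-\dot\Theta+\frac{2i(B_1p^*-B_1^*p)-i(p_1p^*-pp_1^*)}{1-pp^*},\\
B&=\frac{B_1-B_1^*p^2-p_1}{1-pp^*}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For any $p$, the substitution replaces $B$ and $2A$ by
$$\frac{B-2iAp-B^*p^2-\dot p}{1-pp^*},\qquad\frac{2A(1+pp^*)+2i(Bp^*-B^*p)-i(\dot pp^*-p\dot p^*)}{1-pp^*}.$$
Now use that $D=k-\beta+W$ satisfies $D^2+|\alpha|^2=2(k-\beta)D$ and $D^2-|\alpha|^2=2WD$.
\end{proof}

Let $\lambda>0$ and $B_1=2kh+ig$, and suppose that $\lambda=1$ wherever $h\ne0$. In the time variable $\int_0^t\lambda$, equations \eqref{planeAB} then take the form \eqref{prot}, with $\varphi=0$ and
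\begin{equation}\label{new}
\begin{aligned}
v_K&=-2(c+\beta),& a_K&=4c\beta-\dot\Theta/\lambda,\\
h_K&=h+\alpha e^{i\Theta},& ig_K&=ig/\lambda-2c\alpha e^{i\Theta}.
\end{aligned}
\end{equation}

\subsection{A vibrating boundary}
Let $\mathcal P=(v,a,\varphi,h)$ have period $1$, with $h$ as in \eqref{top}, $a$ independent of $s$, and $\varphi$ supported in the interior of $J_1\cup J_2$. Fix a smooth function $0\le\chi\le1$ which equals $1$ near $J_1\cup J_2$ and vanishes near the $I_i$ and near $0$ and $1$. Let $\eta>0$ be a small absolute constant. Let $\varrho(t)$ be a small complex function and $a_1(t)$ a real function, both smooth and supported in $\operatorname{supp}\varphi$. On $[0,1]$ put
\begin{gather*}
\gamma=\sqrt{1+|\varrho|^2},\quad b=\sqrt{1+\tfrac32|\varrho|^2},\quad\lambda=\frac\gamma{b^2},\quad\alpha=Kb\varrho,\quad\beta=-Kb\gamma,\\
\tau(t)=\int_0^t\Bigl(K^2-\frac{Kbv}{2\gamma}+\frac{a+a_1}4\Bigr),\qquad Y=\eta\chi\cos4\tau,\\
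\Theta=-4\tau+2Y,\qquad\tilde v=v+\frac{\gamma\dot Y}{bK},\qquad c=\frac{Kb}\gamma-\frac{\tilde v}{2\lambda\gamma}.
\end{gather*}
Where $\varrho=0$, formulas \eqref{new} give $v_K=\tilde v$ and $a_K=a+a_1$. Near $t=0$ and $t=1$ they therefore reduce to $\mathcal P$, and so they define a protocol $\mathcal P_K$ of period $\int_0^1\lambda$. If $\varrho\equiv0$, we also allow $\mathcal P_K$ to have a feedback $\varphi(t)\Psi(\tau)$, where $\Psi$ is smooth and $\pi/2$-periodic.

We have $W=KW_0(\zeta)$ with $W_0=\sqrt{\zeta^2+2b\gamma\zeta+b^2}$. The parameters have been chosen so that
$$4\lambda(k-c)W-\dot\Theta=(4+\omega_1)k^2+2k\tilde v\,W_1+a+a_1,$$
where
$$W_1=\frac{W_0-b}{\gamma\zeta},\qquad 4+\omega_1=\frac{4\lambda}{\zeta^2}\Bigl(\bigl(\zeta-\tfrac b\gamma\bigr)W_0+\tfrac{b^2}\gamma\Bigr).$$
These functions are analytic in $\Omega$. They satisfy $W_1=1$ and $\omega_1=0$ at $\zeta=0$, and $W_1-1$ and $\omega_1$ are $O(|\varrho|^2)$ throughout $\Omega$.

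Apply lemma \ref{plane}, and then multiply the unknown by $e^{i\xi}$, where $\xi=2\gamma Y\zeta/(b(1+\zeta))$. The second step multiplies $B$ by $e^{i\xi}$ and subtracts $\dot\xi$ from $2A$. It removes the large part of $\tilde v$ and produces equation \eqref{sys}, with velocity $vW_1$ and
$$\omega=\omega_1+\frac{2\gamma\dot Y}{bK^2\zeta}\Bigl(W_1-\frac1{1+\zeta}\Bigr).$$
For large $K$, the coefficients $\omega,f,b_1,b_2$ are $O(\eta+|\varrho|)$. The remaining ones are bounded, because $p_1=O(|\dot\varrho|)$. Since $p$ and $\xi$ are small, the new unknown is bounded by $2$ in $\C^+\cap K\Omega$. Thus we obtain histories of a system of class $(L,K)$, with $L$ independent of $K$.

The first three relations in \eqref{emul} hold, because $\dot Y/K^2\wto0$. To study the fourth, put
$$p_0=p|_{k=0}=-\frac{i\varrho e^{i\Theta}}{1+\gamma}.$$
By \eqref{conj}, apart from terms which are linear in $\dot\varrho$ and independent of $g$,
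\begin{equation}\label{atzero}
\hat g=\frac{g+p_0^2\bar g}{1-|p_0|^2},\qquad 2A|_{k=0}=a+a_1+\re(\overline{\varphi\Psi}g)-\frac{4\re(\bar p_0g)}{1-|p_0|^2}.
\end{equation}
We must therefore determine how $g$ oscillates.

\subsection{The cell problem}
Freeze $\varrho$ and $\dot\varrho$ at a time $t_0\in J_1\cup J_2$, and let $K\to\infty$. The coefficients $\omega,b_0,b_1,b_2$ become $\pi/2$-periodic functions of $\tau$, and $\langle\cdot\rangle$ will denote the mean over a period. Given $G\in L^\infty(\R)$, put $S=iG+b_1G+b_2\bar G+b_0$. For $\zeta=\pm k_r$, let $M$ be the bounded solution of
\begin{equation}\label{cell}
M_\tau+i(4+\omega)\zeta^2M=S,
\end{equation}
and define
$$\mathcal NG=\frac{4S_\infty}{i(4+\omega_\infty)}-\frac4\pi\int_0^\infty r[M]\,dr.$$
The odd part of each coefficient is bounded by $C\min\{r,1/r\}$ times its supremum. Hence $\mathcal NG=G-\mathcal TG-G_*$, where $\mathcal T$ is a real-linear operator on $L^\infty$ of norm $O(\eta+|\varrho|)$, and $G_*$ is periodic and linear in $\dot\varrho$. The operator $\mathcal T$ commutes with translation by $\pi/2$. Both $\mathcal T$ and $G_*$ are given by convergent power series in the coefficients, so they depend smoothly on $\eta$, $\varrho$ and $\dot\varrho$.

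\begin{lemma}\label{celllemma}
Consider histories with $K_j\to\infty$, and times $t_j\to t_0$ with $\tau(t_j)\in\frac\pi2\Z$. Let $G$ be a weak-$*$ limit of the $g_j$, regarded as functions of $\tau-\tau(t_j)$. Then
\begin{equation}\label{G}
G=(1-\mathcal T)^{-1}(\ell+G_*)\quad\text{for some }\ell\in\C.
\end{equation}
The same holds for the $g_j'$, with $G_*$ omitted, if \eqref{hyp} is satisfied.
\end{lemma}
\begin{proof}
Near $t_0$ we have $h=0$. By lemma \ref{apriori}, the function $M_j=K_j^2m_j(t,K_j\zeta)$ is $O(|\zeta|^{-2})$. For fixed $\zeta\neq0$ it solves \eqref{cell} up to errors which tend to zero locally uniformly in $\tau$. Hence $M_j\to M$ on the rays.

Use \eqref{formula} with radius $r_0K_j$, and let $j\to\infty$. The tails of the integral are controlled by lemma \ref{apriori}(ii). By \eqref{cell}, the $\tau$-derivative of $\int_{C_{r_0}}\zeta M_jd\zeta$ is $O(r_0^2)+o(1)$. Letting $r_0\to0$, we conclude that $\mathcal NG$ is constant, which is \eqref{G}. For tangent histories we argue in the same way, using lemma \ref{tanlemma}.
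\end{proof}

Suppose that $\varrho=\dot\varrho=0$. Then $\mathcal T$ is complex-linear, and \eqref{G} says that $G=\langle G\rangle G_\eta$, where $G_\eta$ is a fixed periodic function of mean $1$. We claim that
\begin{equation}\label{Geta}
G_\eta=1+\eta(e^{4i\tau}-ie^{-4i\tau})+O(\eta^2).
\end{equation}
Indeed, in this case $\omega=2Y_\tau/(1+\zeta)$ and $S=ie^{i\xi}G$. For $G=1$ we find, to first order in $\eta$,
$$M=\frac1{4\zeta^2}+\frac{iY}{2\zeta(1+\zeta)}+M_1,\qquad\partial_\tau M_1+4i\zeta^2M_1=-\frac{iY_\tau}{2\zeta}.$$
The first term of $\mathcal N1$ is $1+2iY$, and the middle term of $M$ contributes $-2iY$. Hence $\mathcal T1=\frac4\pi\int_0^\infty r[M_1]dr$ to first order. The harmonic $e^{i\nu\tau}$ of $Y$ enters this integral with the factor
$$\frac4\pi e^{-i\pi/4}\int_0^\infty\frac{i\nu\,dr}{4r^2+i\nu}=e^{-i\pi/4}\sqrt{i\nu},$$
which equals $2$ for $\nu=4$ and $-2i$ for $\nu=-4$. This proves \eqref{Geta}.

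We fix $\eta$ so small that the preceding statements hold, that $G_\eta$ is not real-valued, and that
\begin{equation}\label{coupling}
\langle e^{4i\tau-2iY}G_\eta\rangle=-2i\eta+O(\eta^2)\ne0.
\end{equation}

\begin{proposition}\label{nofeedback}
There is a good protocol with $\varphi=0$, for which $h$ vanishes near the multiples of the period, and $a$ and $|h|$ are independent of $s$.
\end{proposition}
\begin{proof}
\emph{Reduction of the gain.} Since $G_\eta$ has mean $1$ and is not real, we have $\langle|G_\eta|\rangle>1$. Hence there is a smooth $\pi/2$-periodic function $\Psi$ with
$$\langle\bar\Psi G_\eta\rangle=1,\qquad\sup|\Psi|<1.$$
Take $\varrho=a_1=0$ and the feedback $\varphi\Psi$. By \eqref{atzero} and lemma \ref{celllemma}, the mean of $2A|_{k=0}-a-\re(\bar\varphi\hat g)$ over any sequence of $\tau$-periods tends to zero as $K\to\infty$. Since $\dot\tau/K^2\to1$, this gives the last relation in \eqref{emul}. Its linearization follows in the same way. Thus the $\mathcal P_K$ emulate $\mathcal P$.

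By proposition \ref{open}, a good protocol can therefore be replaced by a good protocol of the same type, with $\sup|\varphi|$ reduced by the fixed factor $\sup|\Psi|$. Starting from proposition \ref{topprop} and repeating this step finitely many times, we make $\sup|\varphi|$ as small as we please.

\emph{Removal of a small gain.} Now let $\mathcal P_K$ have no feedback. Insert \eqref{G} into the two quantities in \eqref{atzero}. Their means are real-affine functions of $\ell$, and the first of these functions is invertible. Therefore, in the limit,
$$\langle2A|_{k=0}\rangle=a+a_1+\re\bigl(\overline{\Gamma(\varrho)}\langle\hat g\rangle\bigr)+a_2(\varrho,\dot\varrho).$$
Here $\Gamma$ and $a_2$ are smooth functions which do not depend on $\mathcal P$, and $a_2(\varrho,0)=0$. By \eqref{atzero},
$$\overline{\Gamma(\varrho)}=-2i\langle e^{4i\tau-2iY}G_\eta\rangle\,\bar\varrho+O(|\varrho|^2).$$
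By \eqref{coupling}, $\Gamma$ is a diffeomorphism near $0$. If $\sup|\varphi|$ is less than an absolute constant, we can take $\varrho=\Gamma^{-1}(\varphi)$ and $a_1=-a_2(\varrho,\dot\varrho)$. As before, the $\mathcal P_K$ emulate $\mathcal P$, so $\mathcal P_K$ is good for large $K$. Finally, $|h_K|$ is independent of $s$, because $\alpha$ and the four pulses have disjoint supports.
\end{proof}

\section{Return to a fixed boundary}\label{lastsec}
\subsection{Proof of theorem \ref{th1}}
Let $(v,a,0,h)$ be the protocol of proposition \ref{nofeedback}, and let $T$ be its period. Choose a constant $V>\max v$. Let $\chi_j$ be smooth periodic cutoffs which vanish near $T\Z$ and tend to $1$ boundedly almost everywhere. The protocols with velocities $V-\chi_j^2(V-v)$ emulate the given one, without any change of variables. By proposition \ref{open}, we may therefore assume that
$$v=V-2\nu^2,$$
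where $\nu\not\equiv0$ is smooth, real and periodic, and vanishes near $T\Z$.

We apply lemma \ref{plane} on $[0,T]$ with $\lambda=1$ and
$$\beta=-K,\quad c=K-\frac V2,\quad\alpha=\sqrt K\,\nu e^{i\varepsilon t},\quad\Theta=-\int_0^t\bigl(4cW|_{k=0}+a+\varepsilon\bigr).$$
The product $\alpha e^{i\Theta}$, and hence $p$, is independent of $s$ and of the real constant $\varepsilon$. We choose
$$\varepsilon(s)=\frac4T\re\int_0^T\bar h\,\alpha e^{i\Theta}dt.$$
Since $\dot\Theta=-4K^2+O(K)$, an integration by parts shows that $\varepsilon$ and $\partial_s\varepsilon$ are $O(K^{-3/2})$. The protocol \eqref{new} has the constant velocity $v_K=V$.

Uniformly for $\zeta\in\Omega$, we have
$$W=K(1+\zeta)-\frac{\nu^2}{2(1+\zeta)}+O\Bigl(\frac1{K|1+\zeta|^3}\Bigr),\qquad p,\,p_1=O\Bigl(\frac1{\sqrt K\,|1+\zeta|}\Bigr).$$
Therefore
$$4(k-c)W-\dot\Theta=4k^2+2k\Bigl(V-\frac{2\nu^2}{1+\zeta}\Bigr)+a+\varepsilon+O\bigl(\min\{1,|\zeta|\}\bigr).$$
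The remaining terms of \eqref{conj} contribute $O(K^{-1/2})$ to $v,a,f,b_1,b_2$. They contribute $O(\min\{1,|\zeta|\}+K^{-1/2})$ to $b_0$. The same bounds hold for their $s$-derivatives. Thus \eqref{conj} is a system of class $(L,K)$ with $L$ fixed, and \eqref{emul} holds together with its linearization. So the protocol $(V,a_K,0,h_K)$ is good for all large $K$.

Put $\vartheta(t)=\int_0^t(a_K-V^2/4-2|h_K|^2)$. By the choice of $\varepsilon$, the number $\vartheta(T)$ is independent of $s$. It is continuous in $K$ and equals $-4K\int_0^T\nu^2+O(1)$. We fix a large $K$ for which $\vartheta(T)\in2\pi\Z$, and define
$$g_0^s=e^{i\vartheta}h_K.$$
This function is smooth and $T$-periodic, and vanishes near $T\Z$.

Let $g_0=g_0^s+\phi$, let $g_1$ be its Neumann value, and let $m$ be the function of lemma \ref{gr}. Then
$$e^{-i\vartheta}m(t,k+V/4),\qquad g=e^{-i\vartheta}(g_1-iVg_0/2)$$
satisfy \eqref{ric} for the protocol
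$$\bigl(V,\ \dot\vartheta+V^2/4+2|g_0|^2,\ 0,\ e^{-i\vartheta}g_0\bigr).$$
Moreover, $g(nT)=g_1(nT)$. As $\|\phi\|_{C^1}\to0$, these protocols emulate $(V,a_K,0,h_K)$. Hence they are good for $\|\phi\|_{C^1}<\rho$, with some $\rho>0$.

The solution starts from $m=0$. By (G1) and induction on $n$, its restriction to $[0,nT]$, translated by $-(n-1)T$, is a history with $n_0=1-n$. Condition (G2) now gives \eqref{c0}.

Difference quotients with respect to $s$ satisfy \eqref{tan}, with the coefficients replaced by symmetric expressions in the two solutions. The proof of lemma \ref{tanlemma} applies to them unchanged. Hence they obey its bounds on each period, and every limit of them is a tangent history with $\sigma=1$. By the same lemma this tangent history is unique. In view of \eqref{formula}, $z_n$ is differentiable and $\partial_sz_n=z_n'$.

Suppose that $\|m'(lT)\|\le C_1N_l$ for $l<n$. Then the translated tangent history, divided by $N_{n-1}$, satisfies \eqref{hyp}. Condition (G3) gives \eqref{c1}, and also $\|m'(nT)\|\le2C_1N_{n-1}\le C_1N_n$. This completes the induction. Finally, we rescale $T$ to $t_p$. \qed

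\subsection{Proof of theorem \ref{th2}}
Apply theorem \ref{th1} with $d=1$, a small $\delta$, and a function $F$ such that
$$F(e^{is},0)=e^{is},\qquad F(e^{is},z)=(z/|z|)^3\quad\text{for }|z|\ge1/2.$$
Then $\bigl||z_n|-1\bigr|<\delta$ for $n\ge1$. For $s\in\R$, let $y_n(s)$ be a continuous argument of $z_n(s)$, and let primes denote $s$-derivatives.

By \eqref{c1}, $y_1'=1+O(\delta)$ and $N_1=2\le3y_1'$. If $N_n\le3y_n'$, then \eqref{c1} gives $z_{n+1}'/z_{n+1}=(3i+O(\delta))y_n'$, and consequently $N_{n+1}\le3y_{n+1}'$. By induction,
\begin{equation}\label{expand}
2y_n'\le y_{n+1}'\le4y_n',\qquad n\ge1.
\end{equation}
This proves (a).

Let $\mathcal E_{N,M}$ be the set of data in $\mathcal U$ for which $|z_{n+N}-z_n|\le1/20$ for all $n\ge M\ge1$. These sets are relatively closed, and they cover all the data which violate \eqref{nonap}. It suffices to show that each curve $s\mapsto g_0^s+\phi$ meets $\mathcal E_{N,M}$ for only finitely many $s\in\R/2\pi\Z$. This gives (b), and also shows that $\mathcal E_{N,M}$ has empty interior.

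Suppose not. Then there are two such parameters $s<s_1$ which are so close that $d_n=y_n(s_1)-y_n(s)$ satisfies $0<d_{M+N}<1/2$. Let $n>M+N$ be the first index with $d_n\ge1/2$. By \eqref{expand}, $d_n<2$ and $d_{n-N}\le d_n/2$. Hence $1/4\le d_n-d_{n-N}<2$. On the other hand, $y_n-y_{n-N}$ is within $0.06$ of $2\pi\Z$ at both $s$ and $s_1$. So $d_n-d_{n-N}$ is within $0.12$ of $2\pi\Z$, a contradiction. \qed

\appendix
\section{Derivation of the basic estimates}\label{appA}
Below, $C$ denotes absolute constants and $C_L$ constants depending on $L$. A bounded analytic function $f$ of $\zeta\in\Omega$ satisfies $|[f]|\le C\varsigma\sup|f|$. It also satisfies $|k\partial_kf|\le C\sup|f|$ for $|\arg k|\le\pi/3$.

\begin{proof}[Proof of lemma \ref{apriori}]
Put $G=\max\{G_0,\sup|g|\}$ and $R=\rho_0\sqrt G$. We will choose first a small absolute constant $\rho_0$, then $\delta_0\ll\rho_0^2$, and finally a large $G_0$ depending on $L$.

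\emph{Step 1: invariance of the disk.} For $|\arg k|\le\pi/3$ and $|k|\ge R/2$,
$$|\partial_k(2A-4k^2)|+2|\partial_kB|\le C\delta_0(|k|+G/|k|)+CL\le|k|.$$
Integrating along the segment from $\bar k$ to $k$, we obtain (i). Applying \eqref{diss} from the last multiple of $T$, we see that $m$ extends analytically to $\Pi_R$, with $|m|\le2$. On both rays, for $r\ge R$, equation \eqref{sys} gives directly
$$-2\im A\ge\mathcal D\ge4r^2-C\delta_0(r^2+G)-CLr\ge2r^2.$$
In particular, $|m_\pm|\le1$.

\emph{Step 2: an inequality of Weyl type.} Let $y(t)$ be bounded, with $y(n_0T)=0$ if $n_0$ is finite. We claim that
\begin{equation}\label{weyl}
\dot y+(iA_++iA_-+B_+^*m_++B_-^*m_-)y=e\quad\Longrightarrow\quad\sup|y|\le\frac{\sup|e|}{2r^2}.
\end{equation}
Indeed, on each ray let $\psi=(m,1)^T\psi_2$ with $\dot\psi_2=(iA+B^*m)\psi_2$. Since $0\le J(\psi)\le|\psi_2|^2$, inequality \eqref{diss} gives
$$\int_{n_0T}^t|\psi_2|^2\le\frac{|\psi_2(t)|^2}{2r^2}.$$
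Now integrate $\partial_t(y\psi_{2+}\psi_{2-})=e\psi_{2+}\psi_{2-}$ and use the Cauchy-Schwarz inequality. Only $\mathcal D\ge2r^2$ and $|m_\pm|\le1$ have been used here; the size of $g$ plays no role. The function $y=[m]$ satisfies the equation in \eqref{weyl} with
$$e=[B]-i[A](m_++m_-)-[B^*]m_+m_-.$$

\emph{Step 3: bounds on the rays.} Equation \eqref{ric} gives $|m_\pm|\le C(Lr+G)/r^2$. Since $h\omega=0$,
\begin{equation}\label{ueq}
\dot u+2iAu=S-\frac{h}{2k}\bigl(a+\re(\bar\varphi g)+fg+f^*\bar g\bigr)-\frac{\dot h}{2ik}-B^*m^2.
\end{equation}
On the rays, the right-hand side is bounded by $CG+C_L(1+G/r)\le CG$. Hence
$$|u_\pm|\le CG/r^2,\qquad|m_++m_-|\le\min\{2,CG/r^2\},\qquad|m_\pm|^2\le C_LG/r^2.$$
The function $[u]=[m]-h/(ik_r)$ satisfies the equation in \eqref{weyl} with
\begin{multline*}
e=\Bigl([B]-\frac{(A_++A_-)h}{k_r}\Bigr)-i[A](m_++m_-)-[B^*]m_+m_-\\
-\frac{\dot h+h(B_+^*m_++B_-^*m_-)}{ik_r}.
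\end{multline*}
The terms $4k_rh$ cancel in the first bracket, and $|[A]|\le C\delta_0(r^2+G)\varsigma+CLr$. Therefore
\begin{equation}\label{odd}
2r^2|[u]|\le\sup|e|\le(C\delta_0G+C_L)\varsigma+C_LG/r.
\end{equation}

\emph{Step 4: the formula.} By the Phragm\'en-Lindel\"of principle, $|k^2u|\le CG$ in $\Pi_R$. As $k\to\infty$ in $\Pi_R$, we have $\dot u\to0$ in the sense of distributions. So \eqref{ueq} shows that $i(4+\omega_\infty)k^2u\wto S_\infty$. Apply Cauchy's theorem to $ku$ in $\Pi_R\cap\{|k|\le R'\}$, and let $R'\to\infty$. This gives \eqref{formula}. Its right-hand side is continuous in $t$, and hence so is $g$.

\emph{Step 5: conclusion.} By \eqref{formula} and \eqref{odd},
$$\sup|g|\le C(\rho_0^2+\delta_0)G+C_L\sqrt G/\rho_0.$$
With our choice of constants, the right-hand side is less than $G$. Thus $G=G_0$. In the intervals of (S3), the term with $\varsigma$ is absent from the bound on $e$, and for large $r$ the coefficient of $y$ in \eqref{weyl} has real part at least $r^2$. Hence $r^3|[u]|\le C_L$ at $t\in T\Z$.
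\end{proof}

\begin{proof}[Proof of lemma \ref{tanlemma}]
By lemma \ref{apriori}, $|m|\le C_L/|k|$ and $|B^*m|\le C_L$ in $\Pi_R$. After increasing $R$, we have on the rays
$$2\re(iA+B^*m)\ge r^2,\qquad|[iA+B^*m]|\le C\sup_\zeta|\omega|\,r^2\varsigma+C_Lr.$$
Let $D(t)=\sup_{[0,t]}|g'|$. Equation \eqref{tan} can be written as
$$\dot u'+2(iA+B^*m)u'=S'+O\bigl(C_L(1+D)/|k|\bigr),$$
where $|S'|\le CD+C_L$ and $|[S']|\le(C\delta_0D+C_L)\varsigma$. For $R$ large, Duhamel's formula gives
$$|u'_\pm|\le r^{-7/4}e^{-r^2t}+(CD+C_L)/r^2.$$
Now subtract the equations on the two rays. Since $\omega=0$ for $0\le t\le1/L$, we obtain
$$r^2|[u']|\le(C\delta_0D+C_L)\varsigma+C_L(1+D)/r+C_Lr^{-1/2}e^{-r^2t/2}.$$
The linearization of \eqref{formula} follows for $t>0$ exactly as in step 4. It yields
$$D(t)\le(C\delta_0+C_L/R)D(t)+C_LR^2\Bigl(1+\sup_{[0,t]\times C_R}|m'|\Bigr).$$
Decrease the absolute constant $\delta_0$ if necessary, and fix $R$ so large that the first term can be absorbed. On $C_R$, equation \eqref{tan} gives $|m'(t)|\le C'(1+\int_0^tD)$, where $C'$ depends only on $L$ and $T$. Gronwall's inequality now bounds $D(T)$. The remaining assertions follow from the displayed estimates, as in steps 4 and 5.
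\end{proof}

\section{Two approximation lemmas}
\begin{lemma}\label{runge}
Let $I\subset(0,t_1)$ be a closed interval with nonempty interior. The functions \eqref{E}, with smooth pulses supported in $I$, are dense in the space of continuous functions $E$ on $[t_1,\infty)$ with $t^{5/4}E\to0$, normed by $\sup t^{5/4}|E|$.
\end{lemma}
\begin{proof}
Suppose that a finite complex measure $\mu$ on $[t_1,\infty)$ satisfies $\int t^{5/4}(t-\tau)^{-3/2}d\mu(t)=0$ for $\tau\in I$. By analyticity this also holds near $\tau=0$. Expanding in powers of $\tau$, we see that $t^{-1/4}\mu$ annihilates all polynomials in $1/t$. Hence $\mu=0$, and the Hahn-Banach theorem gives the result.
\end{proof}

\begin{lemma}\label{ensemble}
Let $X$ be the closed unit polydisk of $\C^N$, let $Y\in C^1(X,\R)$, and let $J$ be an interval. Consider the equation
$$\dot y=\re\Bigl(e^{-iy}\bigl(c_0(t)+\sum_{j=1}^Nc_j(t)w_j\bigr)\Bigr),\qquad w\in X,$$
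with continuous functions $c_j$ supported in $J$. These functions can be chosen so that the final value of $e^{iy}$ is arbitrarily close to $e^{iy_0+iY(w)}$, in $C^1$ as a function of $w$ and the initial value $y_0$.
\end{lemma}
\begin{proof}
The function $e^{iy}$ evolves by the M\"obius action of $\xi(c_0+\sum c_jw_j)$, where
$$\xi(c)=\frac12\begin{pmatrix}0&ic\\-i\bar c&0\end{pmatrix}\in\mathfrak{su}(1,1).$$
Controls can be concatenated, reversed and reparametrized. So the closure of the set of end-point matrices is a subgroup $\mathcal G$ of the Banach-Lie group $C^1(X,SU(1,1))$. By the Trotter and commutator formulas, the generators of its one-parameter subgroups form a closed Lie algebra $\mathfrak g$.

This algebra contains all $\xi(c)$ and $\xi(cw_j)$, and hence all constant elements of $\mathfrak{su}(1,1)$. Let $\mathcal A$ be the set of real functions $f\in C^1(X)$ such that $f\,\mathfrak{su}(1,1)\subset\mathfrak g$. It is a closed algebra, because $\mathfrak{su}(1,1)$ is spanned by its commutators. The commutators of $\xi(cw_j)$ with $\xi(1)$ give the matrix $\operatorname{diag}(i,-i)$ multiplied by $\re w_j$ and by $\im w_j$. Taking further commutators with constants, we find that $\re w_j,\im w_j\in\mathcal A$. Since polynomials are dense in $C^1(X)$, we have $Y\in\mathcal A$. Thus the rotation through the angle $Y(w)$ belongs to $\mathcal G$.
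\end{proof}

\end{document}
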